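\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\qq}{{\mathfrak q}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\begin{document}
\title[Integrality at One Prime and at All Primes]{Integrality at One
Prime and at All Primes for Function Fields of Complex Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be the function field of a complex curve. We prove that from
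the set of elements integral at a single prime of $K$ one can give
first-order definitions of integrality at every other prime, of all
rings of $S$-integers, and of the family of all finite subsets of $K$.
The same formulas work for every curve, and with the valuation ring
replaced by any proper $\C$-subalgebra with fraction field $K$. In
particular $\C[t]$ is definable in its localization at $t=0$, and the
local ring at a point of a smooth curve is determined among such
algebras by one sentence. For the field $\C(t)$ it follows that a
valuation ring at a prime is definable if and only if $\C[t]$ is, and
if and only if the set of perfect powers is. We also show that all of
these are definable unless every projective variety without a
$\C(t)$-point has no $\C(t^{1/p})$-point for all large primes $p$.
\end{abstract}
\maketitle

\section{Introduction}

Hilbert's Tenth Problem over a ring $R$ asks for an algorithm that
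recognizes the polynomial equations solvable in $R$. For $R=\Z$ there
is none, by the theorem of Davis, Putnam, Robinson and
Matijasevi\v{c} \cite{Mat70}. Recent preprints give the same answer
for $\Q$ \cite{Ope26,BB26} and for $\overline{\F}_p(t)$ \cite{Feh26}.
For $\C(t)$ the problem is open, and so is the decidability of the full
first-order theory. That theory has only lately been shown to be
unstable \cite{DF26,CFTY26}.

Since Denef's paper \cite{Den78}, most undecidability proofs for
function fields have used a definition of integrality at a prime.
Eisentr\"ager \cite{Eis03} obtained diophantine definitions from the
Brauer group for all global fields, and for their perfect closures in
odd characteristic. Becher, Daans and Dittmann \cite{BDD} and Daans
\cite{Daa25} obtained them for function fields of curves over large
fields that are neither algebraically closed nor real closed. These
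definitions rest on algebras or forms that do not split at the prime,
so they do not apply over $\C$. It is not known whether the valuation
rings of $\C(t)$, or the ring $\C[t]$, are definable at all.
Koll\'ar \cite{Kol08} studies their diophantine definability.

One can also ask what follows once integrality at one prime is given.
In characteristic $0$ it gives a diophantine model of $\Z$, and hence
undecidability \cite{Den78,MB05,Eis07}. Holomorphy rings are treated in
\cite{MBS09}. That model lives on one elliptic curve, and these
arguments give no information about the other primes or about $\C[t]$.
For global fields much more is known: Rumely \cite{Rum80} defined all
valuations and all finite sets. In this paper we show that over $\C$
one prime is enough for the same conclusion.

Throughout, $k$ is an algebraically closed field of characteristic $0$
and of infinite transcendence degree over $\Q$, for example $\C$, and
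$K$ is the function field of a smooth projective curve $X$ over $k$.
A prime $\pp$ of $K$ is a point of $X(k)$, with valuation
$\ord_\pp$ and valuation ring $\OO_\pp$. For a finite nonempty set $S$
of primes, $\OO_S$ is the ring of functions with no pole outside $S$.

\begin{defn}
1. A {\em ring of functions} of $K$ is a ring $R$ with
$k\subseteq R\subsetneq K$ whose fraction field is $K$. We write
$(K,R)$ for the field $K$ with a predicate for $R$.\\
2. {\em Definable} means definable by a first-order formula, with
parameters unless we say otherwise. A family of subsets of $K$ is
{\em definable} if for some definable $Y\subseteq K^m$ and
$W\subseteq K\times K^m$ its members are exactly the sets
$\{x:(x,y)\in W\}$ with $y\in Y$.
\end{defn}

The rings $\OO_\pp$ and $\OO_S$ are rings of functions. In general $R$
need not be noetherian or integrally closed.

\begin{thm}\label{main}
Let $R$ be a ring of functions of $K$. The following are definable in
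$(K,R)$ without parameters, by formulas that do not depend on $k$, $K$
or $R$:
\begin{enumerate}
\item the family of all finite subsets of $K$;
\item the family of all rings $\OO_\pp$, and that of all rings
$\OO_S$;
\item the sets $k$ and $\Z$, and the relations $y\in k[x]$ and
$y\in k(x)$.
\end{enumerate}
\end{thm}

Writing elements of $K$ as fractions turns a formula about $(K,R)$ into
one about the ring $R$. So $\C[t]$ is definable in the local ring
$\C[t]_{(t)}$, with parameter $t$.

Duret \cite{Dur92} conjectured that function fields of curves which are
elementarily equivalent over $k$ are isomorphic over $k$. His work and
that of Pierce \cite{Pie99} prove this except for elliptic curves with
complex multiplication. For rings of functions there is no exception.

\begin{cor}\label{iso}
Fix $K$ and a prime $\pp$ of $K$. There are sentences $\sigma_K$ and
$\sigma_{K,\pp}$ in the language of rings with constants from $k$ such
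that, for every ring of functions $R'$ of the function field $K'$ of
any curve over $k$,
\[
R'\models\sigma_K\iff K'\cong_k K,\qquad
R'\models\sigma_{K,\pp}\iff R'\cong_k\OO_\pp .
\]
\end{cor}

For the field $K$ alone, the definability questions above turn out to
be a single question.

\begin{thm}\label{equiv}
The following are equivalent.
\begin{enumerate}
\item Some $\OO_\pp$ is definable in $K$.
\item Some ring of functions is definable in $K$.
\item The set $\{y^n:y\in K^*,\ n\geq2\}$ is definable in $K$.
\item Everything listed in Theorem~\ref{main} is definable in $K$.
\end{enumerate}
When they hold, the first-order theory of $K$ is undecidable.
\end{thm}

We do not decide whether these conditions hold, and the decidability of
$\C(t)$ remains open. Our last result shows that a disproof of the
conditions, or a proof of decidability, would carry with it a theorem
about rational points on all projective varieties.

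\begin{thm}\label{tower}
Suppose that the conditions of Theorem~\ref{equiv} fail for some $K$.
Let $V$ be a projective variety over $k(t)$ with $V(k(t))=\emptyset$.
Then $V(k(t^{1/p}))=\emptyset$ for all but finitely many prime numbers
$p$.
\end{thm}

The proof of Theorem~\ref{main} has two steps. In
Section~\ref{powers} we define the set of powers of a unit $q$. We view
$q$ as a point of a nodal cubic, deform the cubic to an elliptic curve
whose group of rational points is generated by that point, and recover
$q^n$ as a limit. In Section~\ref{finite} we use powers to code finite
sets. By the Chinese remainder theorem one function can be congruent to
$u_j$ modulo $p_j$-th powers for any number of $u_j$, and we show that
six such functions determine a finite set exactly.

Several of the tools are old. Elliptic curves of rank one were brought
into the subject by Denef. Proposition~\ref{rank} is a restriction
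theorem of the kind proved in \cite{MB05,GHMS,GS13}, and we prove it by
differentiating points, as Manin did \cite{Man63}. Coding by the
Chinese remainder theorem goes back to G\"odel. The count of multiple
zeros in Lemma~\ref{rigid} is familiar from work on B\"uchi's problem
and on powerful values, such as \cite{Pas13}. The degeneration in
Section~\ref{field} is in the spirit of \cite{GHMS,Kol08}.

\section{Background}

We collect here what we need about derivations and cubic curves. The
degree $\deg f$ of $f\in K^*$ is its number of poles, or of zeros,
counted with multiplicity.

\begin{defn}[Field of definition]
A {\em field of definition} is a subfield $K_0=k_0(X_0)$ of $K$, where
$k_0\subseteq k$ is algebraically closed of finite transcendence
degree over $\Q$ and $X_0$ is a model of $X$ over $k_0$. A prime of $K$
is {\em fixed} if it lies in $X_0(k_0)$, and {\em moving} otherwise.
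\end{defn}

Every finite subset of $K$ lies in a field of definition. A fixed prime
has a uniformizer in $K_0$. At a moving prime every element of $K_0^*$
is a unit. Since $k_0$ is algebraically closed, $K_0$ is algebraically
closed in $K$.

\medskip
\noindent{\bf Notation.} A transcendence basis $T$ of $k/k_0$ is also
one of $K/K_0$. For $\tau\in T$ let $\partial_\tau$ be the
$K_0$-derivation of $K$ that sends $\tau$ to $1$ and the rest of $T$ to
$0$. It maps $k$ into $k$.

\begin{lem}\label{der}
Let $\qq$ be a prime of $K$ and let $\tau\in T$.
\begin{enumerate}
\item An element of $K$ killed by all the $\partial_{\tau'}$,
$\tau'\in T$, lies in $K_0$.
\item $\partial_\tau\OO_\qq\subseteq\OO_\qq$.
\item If $\qq$ is a zero or pole of some $w\in K^*$ with
$\partial_\tau w=0$, then $\partial_\tau$ preserves the maximal ideal
of $\OO_\qq$.
\end{enumerate}
\end{lem}
\begin{proof}
In characteristic $0$ an element with zero differential in
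$\Omega_{K/K_0}$ is algebraic over $K_0$, which gives (1). For (2),
$\OO_\qq$ is a localization of $k\otimes_{k_0}k_0[U]$ for an affine
open $U\subseteq X_0$. For (3), write $w=\epsilon z^m$ with $\epsilon$
a unit, $z$ a uniformizer and $m\neq0$. Then
$m\,\partial_\tau z/z=-\partial_\tau\epsilon/\epsilon\in\OO_\qq$.
\end{proof}

\begin{prop}\label{cubic}
\begin{enumerate}
\item The smooth locus of a projective Weierstrass cubic over a ring is
a commutative group scheme, compatibly with base change.
\item The function $(y+x)/(y-x)$ is an isomorphism of algebraic groups
over $\Q$ from the smooth locus of $y^2=x^3+x^2$ to $\Gm$.
\item For an elliptic curve $E/K$ and a prime $\qq$, the points with
nonsingular reduction on a minimal Weierstrass equation at $\qq$ form a
subgroup of finite index in $E(K)$.
\end{enumerate}
\end{prop}
\begin{proof}
See \cite[II.2.7]{DR73} for (1), and \cite[III.2.5 and VII.6]{Sil} for
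(2) and (3).
\end{proof}

\begin{lem}\label{regular}
Let $\delta$ be a derivation of $K$ with
$\delta\OO_\qq\subseteq\OO_\qq$. Let $f$ be a monic cubic polynomial
whose coefficients lie in $\OO_\qq$ and are killed by $\delta$. If
$(x,y)$ is a $K$-point of $y^2=f(x)$ with $y\neq0$ and with nonsingular
reduction at $\qq$, then $\delta x/y\in\OO_\qq$.
\end{lem}
\begin{proof}
The cubic is defined over the kernel $\OO'$ of $\delta$ on $\OO_\qq$,
and the invariant differential $dx/y$ is regular on its smooth locus.
The given point is an $\OO_\qq$-point of that locus. Pull the
differential back to $\Omega_{\OO_\qq/\OO'}$ and pair it with $\delta$.
\end{proof}

\begin{thm}\label{shioda}
Consider a rational elliptic surface with zero section $O$ over an
algebraically closed field of characteristic $0$, whose only reducible
fiber has type $\mathrm{III}^*$. Its group of sections is infinite
cyclic, and a generator has height $1/2$. A section $P$ that misses the
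identity component of that fiber has height $2+2(P\cdot O)-3/2$.
\end{thm}
\begin{proof}
The height formula is in \cite{Shi90}. The group is the entry for $E_7$
in the table of \cite{OS91}.
\end{proof}

\section{Powers in a ring of functions}\label{powers}

Let $\xi,\eta\in K$ satisfy $\eta^2=\xi^3+\xi^2\neq0$. For each
$\lambda$ let $E_\lambda$ be the projective cubic
\begin{equation}\label{E}
y^2=x^3+x^2+\lambda(x-\xi).
\end{equation}
All these cubics pass through $P=(\xi,\eta)$.

\begin{lem}\label{generic}
Let $K_0$ be a field of characteristic $0$ containing $\xi$ and $\eta$,
and let $\lambda$ be transcendental over $K_0$. Then $E_\lambda$ is an
elliptic curve and $E_\lambda(K_0(\lambda))=\Z P$.
\end{lem}
\begin{proof}
We may assume that $K_0$ is algebraically closed. The discriminant has
degree $3$ in $\lambda$, and (\ref{E}) defines a rational elliptic
surface. A singular point of the affine surface (\ref{E}) would have
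$x=\xi$ and $y=0$, which is impossible since $\eta\neq0$. So the fibers
over finite values of $\lambda$ are irreducible. In the coordinates
$\mu=1/\lambda$, $x'=\mu^2x$, $y'=\mu^3y$ the equation is
\[
y'^2=x'^3+\mu^2x'^2+\mu^3x'-\xi\mu^5,
\]
so the fiber at $\mu=0$ has type $\mathrm{III}^*$. There $P$ has
coordinates $(\xi\mu^2,\eta\mu^3)$ and passes through the singular
point. It does not meet $O$ in any fiber. By Theorem~\ref{shioda} it
has height $1/2$ and is a generator.
\end{proof}

\begin{prop}\label{rank}
Let $\pi\in K\setminus k$ and $N\geq4$. There are $c_0,c_1\in k$ such
that for $\lambda=\pi^N(c_0+c_1\pi)$ the cubic $E_\lambda$ is an
elliptic curve with $E_\lambda(K)=\Z P$.
\end{prop}
\begin{proof}
Take a field of definition $K_0$ containing $\xi,\eta,\pi$, a
transcendence basis $T$ of $k/k_0$, and distinct $c_0,c_1\in T$. Write
$\partial_0,\partial_1$ for the corresponding derivations. The element
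$\lambda$ is transcendental over $K_0$, so by Lemma~\ref{generic} the
proposition follows from the next two claims.

\medskip
\noindent{\bf Claim 1:} Every $Q\in E_\lambda(K)$ is algebraic over
$K_0(\lambda)$.

\noindent{\bf Proof of Claim 1:} We may replace $Q$ by a positive
multiple. There are only finitely many primes of bad reduction, so by
Proposition~\ref{cubic} we may assume that $Q$ has nonsingular
reduction on a minimal equation at every prime. Torsion points are
algebraic, so we may also assume that $Q=(x,y)$ with $y\neq0$.

Let $\delta$ be either $\partial_1-\pi\partial_0$ or one of the
$\partial_\tau$ with $\tau\neq c_0,c_1$. Then $\delta$ kills
$K_0(\lambda)$. We will show that $h:=\delta x/y$ is zero. Translating
$x$ by $1/3$ puts (\ref{E}) in short Weierstrass form with coefficients
\[
a_4=\lambda-\tfrac13,\qquad
a_6=\tfrac2{27}-\lambda\bigl(\xi+\tfrac13\bigr).
\]

First let $\qq$ be a moving prime. The equation (\ref{E}) is integral
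at $\qq$, and $\delta$ preserves $\OO_\qq$. Applying $\partial_0$ to
(\ref{E}) gives
\[
2y\,\partial_0y=(3x^2+2x+\lambda)\,\partial_0x+\pi^N(x-\xi).
\]
If $Q$ reduced to a singular point of (\ref{E}), then $x,y\in\OO_\qq$,
and both $y$ and $3x^2+2x+\lambda$ would vanish at $\qq$. The last
identity would give $x\equiv\xi$, and so $y^2\equiv\eta^2\not\equiv0$,
a contradiction. Hence Lemma~\ref{regular} applies, and
\begin{equation}\label{mov}
\ord_\qq(h^4a_4)\geq\ord_\qq a_4\geq0 .
\end{equation}

Next let $\qq$ be fixed, with uniformizer $z\in K_0$. Let $m$ be the
largest integer for which $a_4z^{-4m}$ and $a_6z^{-6m}$ are integral.
These are the coefficients of a minimal equation, and $\delta$ kills
them. Passing to that equation multiplies $h$ by $z^m$. The ring
$\OO_\qq$ is preserved by $\delta$ if $\ord_\qq\pi\geq0$, and by
$\pi^{-1}\delta$ otherwise. So Lemma~\ref{regular} gives
$\ord_\qq h+m\geq\min(0,\ord_\qq\pi)$. Since $4m\leq\ord_\qq a_4$,
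\begin{equation}\label{fix}
\ord_\qq(h^4a_4)\geq4\min(0,\ord_\qq\pi).
\end{equation}

Suppose that $h\neq0$. By (\ref{mov}) and (\ref{fix}),
$\deg(h^4a_4)\leq4\deg\pi$. On the other hand
$a_4=c_1\pi^{N+1}+c_0\pi^N-1/3$ has $(N+1)\deg\pi$ zeros. At none of
them does $\pi$ take a value in $k_0$, because $1,c_0,c_1$ are linearly
independent over $k_0$. So they are all moving, and (\ref{mov}) gives
$\deg(h^4a_4)\geq(N+1)\deg\pi$. This is impossible for $N\geq4$.

Thus $\partial_1x=\pi\partial_0x$, and $\partial_\tau x=0$ for the
remaining $\tau$. In $\Omega_{K/K_0}$ this says that
$dx=\pi^{-N}(\partial_0x)\,d\lambda$. Hence $x$ is algebraic over
$K_0(\lambda)$, and then so is $y$.

\medskip
\noindent{\bf Claim 2:} $K_0(\lambda)$ is algebraically closed in $K$.

\noindent{\bf Proof of Claim 2:} Let $L\subseteq K$ be an extension of
$K_0(\lambda)$ of finite degree $n>1$. Put $k_1=k_0(c_0,c_1)$ and
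$M=K_0k_1=K_0(\lambda,c_1)$. Then $L(c_1)$ has degree $n$ over $M$. The
algebraic closure of $M$ in $K$ is $M\overline{k}_1$, whose Galois
group over $M$ is that of $\overline{k}_1/k_1$. So $L(c_1)=K_0k_2$ for
an extension $k_2/k_1$ of degree $n$.

The plane $\A^2_{k_0}$ with coordinates $c_0,c_1$ is simply connected.
By purity of the branch locus, $k_2/k_1$ ramifies along an irreducible
curve $H\subseteq\A^2_{k_0}$. Then $L(c_1)/M$ ramifies along the
geometrically irreducible curve $H_{K_0}$. But this extension is pulled
back from the $\lambda$-line, so $H_{K_0}$ is a line
$c_0+\pi c_1=\text{constant}$. Such a line is not defined over $k_0$,
since $\pi\notin k_0$. This contradiction proves the claim.
\end{proof}

\noindent{\bf Notation.} Let $R$ be a ring of functions and let
$\pi\in R$ be a nonzero nonunit. Put
\[
A=\Bigl\{\frac{r}{1+\pi s}:r,s\in R\Bigr\},\qquad U=1+\pi A .
\]
The ring $A$ is definable in $(K,R)$ from $\pi$. The set $U$ is a
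subgroup of $A^*$, so $\pi$ lies in every maximal ideal of $A$. In
particular $\pi A\cap k=0$. Call $q\in A$ {\em admissible} if $q$,
$q-1$ and $q+1$ are units of $A$.

\begin{thm}\label{pow}
The set $\{(q,q^n):q\text{ admissible},\ n\in\Z\}$ is definable in
$(K,R)$ with parameter $\pi$, by a formula independent of $k$, $K$, $R$
and $\pi$.
\end{thm}
\begin{proof}
For admissible $q$ put
\[
\xi=\frac{4q}{(q-1)^2},\qquad\eta=\frac{4q(q+1)}{(q-1)^3}.
\]
These are units of $A$ with $\eta^2=\xi^3+\xi^2$. For a point
$Q=(x:y:z)$ of the projective plane with $y\neq x$ let
$\theta(Q)=(y+x)/(y-x)$. Then $\theta(P)=q$.

Let $\lambda\in\pi A$. Since $\eta$ is a unit, $P$ is an $A$-point of
the smooth locus of $E_\lambda$, and hence so is $nP$ for each
$n\in\Z$. Modulo $\lambda$ the cubic is $y^2=x^3+x^2$, which meets the
line $y=x$ only at its node. As $\lambda$ lies in every maximal ideal,
$nP$ is an $A$-point of the chart $y\neq x$. So $\theta(nP)\in A$, and
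Proposition~\ref{cubic} gives
\begin{equation}\label{cong}
\theta(nP)\equiv q^n \pmod{\lambda A}.
\end{equation}

We will show that $w\in K$ is a power of $q$ if and only if
\begin{equation}\label{formula}
(\forall\lambda\in\pi A)\,(\exists\,Q\in E_\lambda(K))\;
\bigl(\theta(Q)\text{ is defined and }\theta(Q)-w\in\lambda A\bigr).
\end{equation}
This is a first-order condition on $(q,w)$. If $w=q^n$, it holds by
(\ref{cong}).

Conversely, assume (\ref{formula}). For each $N\geq4$ apply it to the
$\lambda$ of Proposition~\ref{rank}. The point $Q$ is then a multiple
$n_NP$, and (\ref{cong}) gives $w-q^{n_N}\in\pi^NA$. By Chevalley's
extension theorem there is a prime $\pp$ with $A\subseteq\OO_\pp$ and
$\ord_\pp\pi>0$. So $q^{n_N}$ tends to $w$ in the $\pp$-adic topology.

Write $q=c(1+e)$ with $c\in k^*$ and $\ord_\pp e>0$. If $q^n\neq1$,
then either $\ord_\pp(q^n-1)=0$, or $e\neq0$ and
$\ord_\pp(q^n-1)=\ord_\pp e$, because the residue characteristic is
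$0$. Thus the differences of distinct powers of $q$ have bounded order
at $\pp$. The sequence $q^{n_N}$ is therefore eventually constant, and
$w$ is a power of $q$.
\end{proof}

\section{Finite sets and integrality at all primes}\label{finite}

Call an element of $K^*$ {\em powerful} if it has no simple zero.

\begin{lem}\label{rigid}
Let $\partial$ be one of the derivations $\partial_\tau$ attached to a
field of definition. Let $b_1,\dots,b_5\in k^*$ be distinct and killed
by $\partial$, and let $u\in K\setminus k$. Suppose that each simple
zero of each $1+b_iu$ is a zero or pole of some element of $K^*$ killed
by $\partial$. Then $\partial u=0$.
\end{lem}
\begin{proof}
Let $d=\deg u$ and suppose that $\partial u\neq0$. By Lemma~\ref{der},
$\partial u$ is regular wherever $u$ is, and $\partial u/u^2$ is
regular at the poles of $u$. So $\deg\partial u\leq2d$.

Let $\qq$ be a zero of $1+b_iu$ of order $m$. The function
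$b_i\partial u=\partial(1+b_iu)$ vanishes at $\qq$ to order at least
$m-1$ by the Leibniz rule. If $m=1$, it vanishes there by
Lemma~\ref{der}(3). In both cases the order is at least $m/2$. The five
functions $1+b_iu$ have $d$ zeros each, and no two have a zero in
common. So $\deg\partial u\geq5d/2$, a contradiction.
\end{proof}

In the next proposition $U=1+\pi A$ is as in Section~\ref{powers}, but
we do not assume that $R$ or $U$ is definable.

\begin{prop}\label{code}
Let $D\subseteq K^*$ be a set of powerful elements that contains
$\{y^p:y\in U\}$ for infinitely many prime numbers $p$. Then the family
of all finite subsets of $K$ is definable from $D$ and $k$, by a fixed
formula without parameters.
\end{prop}
\begin{proof}
For distinct $b_1,\dots,b_6\in k^*$ and any $w_1,\dots,w_6\in K^*$ let
\[
S(b,w)=\Bigl\{u\in K\setminus k:\ \frac{1+b_iu}{w_i}\in D
\text{ for }i=1,\dots,6\Bigr\}.
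\]

\noindent{\bf Claim 1:} Each $S(b,w)$ is finite.

\noindent{\bf Proof of Claim 1:} Take a field of definition $K_0$
containing the $b_i$ and $w_i$. Let $\Sigma$ be the set of all zeros
and poles of the $w_i$. Then $S(b,w)$ is contained in the set $S'$ of
nonconstant $u$ for which all simple zeros of the $1+b_iu$ with
$i\leq5$ lie in $\Sigma$. By Lemmas~\ref{rigid} and~\ref{der}(1),
$S'\subseteq K_0$.

Let $g$ be the genus of $X$. If $u\in S'$ has degree $d$, the
Riemann--Hurwitz formula gives
\[
\tfrac12(5d-\#\Sigma)\leq2d+2g-2,
\]
so $d$ is bounded. The elements of $S'$ of degree $d$ form a
constructible subset of the scheme of maps $X_0\to\PP^1$ of degree $d$,
which is of finite type over $k_0$. All $k$-points of this subset are
$k_0$-points, and $k\neq k_0$. So the subset is finite.

\medskip
\noindent{\bf Claim 2:} Every finite subset of $\pi A\setminus\{0\}$
has the form $S(b,w)$.

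\noindent{\bf Proof of Claim 2:} Let $u_1,\dots,u_n$ be its elements.
They are nonconstant. Choose distinct primes $p_1,\dots,p_n$ as in the
hypothesis, and integers $e_j$ with $e_j\equiv1\pmod{p_j}$ and
$e_j\equiv0\pmod{p_l}$ for $l\neq j$. Take a field of definition $K_0$
containing the $u_j$, a transcendence basis $T$ of $k/k_0$, and
distinct $b_1,\dots,b_6\in T$. Put
\[
w_i=\prod_{j=1}^n(1+b_iu_j)^{e_j}.
\]
Then $(1+b_iu_j)/w_i$ is the $p_j$-th power of an element of $U$, so
$u_j\in S(b,w)$.

Conversely, let $u\in S(b,w)$. Since $w_i\in K_0(b_i)$, each
$\partial_\tau$ kills both $b_i$ and $w_i$ for at least five values of
$i$. A simple zero of $1+b_iu$ must be a zero or pole of $w_i$, because
their quotient is powerful. Lemma~\ref{rigid} now shows that
$\partial_\tau u=0$ for all $\tau$, so $u\in K_0$.

Let $\qq$ be a zero of $1+b_1u$. There $u$ takes the value
$-1/b_1\notin k_0$. So $\qq$ is moving, and it is a simple zero, since
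the branch values of $u$ lie in $\PP^1(k_0)$. Hence $\qq$ is a zero or
pole of $w_1$. The $u_j$ are regular at $\qq$, so some $1+b_1u_j$
vanishes there. Then $u-u_j$ is an element of $K_0$ that vanishes at a
moving prime, and $u=u_j$. This proves the claim.

\medskip
By Claim 1, the sets
\[
\{f\in K:a(f+c)\in S(b,w)\},\qquad a\in K^*,\ c\in k,
\]
are finite. Given a finite $F\subseteq K$, choose $c$ with
$-c\notin F$. Since $K$ is the fraction field of $A$, there is an
$a\neq0$ with $a(F+c)\subseteq\pi A$. By Claim 2, $F$ is one of these
sets.
\end{proof}

The passage from finite sets to the other items of Theorem~\ref{main}
is standard; compare \cite{Rum80}.

\begin{lem}\label{rest}
Everything listed in Theorem~\ref{main}, as well as the set of perfect
powers, is definable from $k$ and the family of finite subsets of $K$,
by fixed formulas without parameters.
\end{lem}
\begin{proof}
An element $x$ lies in $\N$ if and only if it belongs to a finite set
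$F$ such that $y-1\in F$ for all nonzero $y\in F$. This also defines
$\Z$. The finite subsets of $K^2$ are the sets
\[
\{(x,y)\in F\times F:x+ay\in F'\}
\]
with $F,F'$ finite and $a\in K$, since $x+ay$ is injective on
$F\times F$ for all but finitely many $a$. So we can quantify over
finite sequences in $K$, viewed as subsets of $\N\times K$.

For a definable subring $B$ we can therefore speak of a polynomial over
$B$ of arbitrary degree, and of its value at an element of $K$, using
the sequence of partial results of Horner's rule. This defines the
relation $x=y^n$, the rings $k[x]$, $k[x]_{(x)}$ and $k(x)$, and the
ring $B[y]$ and the integral closure of $B$ in $K$, all uniformly.

By Riemann--Roch, every finite nonempty set of primes is the set of
poles of some function. So the $\OO_S$ are exactly the integral
closures of the rings $k[x]$ with $x\notin k$. If $\pp$ is the only
zero of $x$, then $\OO_\pp$ is the integral closure of $k[x]_{(x)}$. So
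the $\OO_\pp$ are exactly those integral closures of rings
$k[x]_{(x)}$, $x\notin k$, that are valuation rings.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\pi$ be any nonzero nonunit of $R$, and let
\[
D=\{q^n:q\text{ admissible},\ n\in\Z,\ q^n\neq q,\ q^n\neq q^{-1}\}.
\]
This set is definable from $\pi$ by Theorem~\ref{pow}, and its elements
are powerful.

Let $p$ be an odd prime, $c\in k^*$ and $y\in U$. Choose $\gamma\in k$
with $\gamma^p=c$ and $\gamma\neq c,c^{-1}$. Then $\gamma\neq\pm1$, so
$q=\gamma y$ is admissible. Reducing modulo $\pi A$ shows that
$q^p\neq q^{\pm1}$. Hence $cy^p=q^p\in D$.

In particular $k^*\subseteq D$. If $x$ is nonconstant, then $x-2^n$ has
a simple zero for all but finitely many $n$. Therefore
\[
k=\{x\in K:x-2^n\in D\cup\{0\}\text{ for all }n\in\Z\},
\]
and this is a definition from $\pi$ because $2$ is admissible. Now
Proposition~\ref{code} defines the family of finite sets from $\pi$.
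Neither $k$ nor this family depends on $\pi$, and the possible $\pi$
form a set definable without parameters. So we can quantify over $\pi$
in the definition of $k$, and make $\pi$ part of the index of the
family. Lemma~\ref{rest} gives the remaining definitions. None of the
formulas depends on $k$, $K$ or $R$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{iso}]
Choose $x\in K$ whose only zero is $\pp$, and $y$ with $K=k(x,y)$. Let
$G$ be an irreducible polynomial over $k$ with $G(x,y)=0$. The sentence
$\sigma_K$ says that the fraction field contains $x',y'$ with
$x'\notin k$ and $G(x',y')=0$, and that it equals $k(x')[y']$. The
sentence $\sigma_{K,\pp}$ says in addition that the ring is the
integral closure of $k[x']_{(x')}$. By Theorem~\ref{main} and the proof
of Lemma~\ref{rest}, these statements are first-order and have their
intended meaning in every ring of functions.
\end{proof}

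\section{Integrality at a prime for the field itself}\label{field}

We now drop the predicate for $R$. The constants remain definable, as
in \cite{Dur86}. If $X$ has genus $g$, it has no nonconstant map to a
curve of genus $g+1$, so
\[
k=\{x\in K:(\exists\,y\in K)\ y^2=x^{2g+3}+1\}.
\]

\begin{proof}[Proof of Theorem~\ref{equiv}]
The implications $(4)\Rightarrow(1)\Rightarrow(2)$ are clear, and
$(2)\Rightarrow(4)$ is Theorem~\ref{main}. Lemma~\ref{rest} gives
$(4)\Rightarrow(3)$. The set of perfect powers satisfies the hypothesis
of Proposition~\ref{code} for any choice of $R$ and $\pi$, so that
proposition and Lemma~\ref{rest} give $(3)\Rightarrow(4)$.

Under (4) the ring $\Z$ is definable with parameters. Undecidability of
the theory of $K$ follows in the usual way, by quantifying over all
parameters that define a model of Robinson's finitely axiomatized,
essentially undecidable arithmetic \cite{TMR}.
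\end{proof}

\begin{proof}[Proof of Theorem~\ref{tower}]
Suppose that $V(k(t))=\emptyset$ and that
$V(k(t^{1/p}))\neq\emptyset$ for infinitely many $p$. We will show that
condition (4) holds for every $K$. Fix homogeneous equations for $V$
with coefficients in $k[t]$. For $f\in K\setminus k$ let $V_f$ be the
variety over $K$ obtained by substituting $f$ for $t$. The set
\[
D=k^*\cup\{w\in K\setminus k:V_{cw}(K)\neq\emptyset
\text{ for all }c\in k^*\}
\]
is definable in $K$. A constant multiple of a $p$-th power is a $p$-th
power, so $D$ contains all nonzero $p$-th powers for infinitely many
$p$. By Proposition~\ref{code} and Lemma~\ref{rest}, it remains to
prove the following.

\medskip
\noindent{\bf Claim:} Every element of $D$ is powerful.

\noindent{\bf Proof of Claim:} Suppose that $w\in D$ has a simple zero.
Take a field of definition $K_0$ containing $w$ and the constants in
the equations of $V$. The simple zero is a fixed prime with uniformizer
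$w$. So $K_0$ embeds over $k_0(w)$ in the henselization of $k_0(w)$ at
$w=0$.

Choose $c\in k\setminus k_0$ and a valuation $\nu$ of $k$, trivial on
$k_0$, with $\nu(c)<0$. Let $\kappa$ be its residue field, and put
$s=cw$. Extend $\nu$ to the Gauss valuation of $k(s)$ with respect to
$s$. This valuation is trivial on $k_0(s)$ and has residue field
$\kappa(s)$. On $k_0(w)$ it induces the $w$-adic valuation, since
$\nu(w)>0$. So $K_0$ embeds over $k_0(w)$ in the henselization of
$k(s)$, and therefore
\[
K=K_0\otimes_{k_0(w)}k(s)
\]
embeds in it over $k(s)$. Thus the Gauss valuation extends to $K$ with
the same residue field $\kappa(s)$.

Since $w\in D$, there is a point in $V_s(K)$. The equations of $V_s$
are homogeneous with coefficients in $k_0[s]$, so this point reduces to
a point over $\kappa(s)$. Clear denominators. The coefficients of the
resulting polynomials in $s$ satisfy a finite system of equations over
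$k_0$ and are not all zero. By the Nullstellensatz there is such a
solution in $k_0$. This gives a point of $V(k_0(t))$, contrary to our
assumption.
\end{proof}

\end{document}
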